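\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\Real}{Re}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Pe}{P_{\textnormal{e}}}
\newcommand{\Esp}{E_{\textnormal{sp}}}
\newcommand{\Rc}{R_{\textnormal{c}}}
\newcommand{\Rcr}{R_{\textnormal{cr}}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}


\begin{document}

\title{The Cut-Off Rate and the Reliability Function of Mixed-State
Classical-Quantum Channels Below the Critical Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a converse for classical-quantum channels that is stronger
than sphere packing and that meets the random coding bound below the
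critical rate. It applies whenever the output states are positive
definite and do not all commute with the state that minimizes the dual
expression for the cut-off rate $R_0$. For a given non-degenerate
composition this is the case for almost every channel. The reliability
function for that composition then equals $R_0-R$ on an interval of
positive length that ends at the critical rate.

The same holds for codes of arbitrary composition, with or without a
cost constraint, if the sphere packing curve has a tangent of slope
$-1$ and the optimal compositions satisfy the non-commutation
condition. No symmetry of the channel is needed.
\end{abstract}

\section{Introduction}

This paper concerns the reliability function at rates below the
critical rate. At such rates the random coding exponent is the line
$R_0-R$, where $R_0$ is the cut-off rate, and the sphere packing
exponent lies above it \cite{Gallager,SGB}. We show that on a generic
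classical-quantum channel the line is the true reliability function on
an interval of rates. On this interval the cut-off rate is therefore
exactly the sum of the rate and the best error exponent.

The bounds from which we start are known. The quantum cut-off rate is
due to Holevo \cite{Holevo}, and the sphere packing bound to Dalai
\cite{Dalai} and Dalai and Winter \cite{DW}. Renes \cite{Renes}, Li and
Yang \cite{LY}, and Cheng and Liu \cite{CL} proved the random coding
bound, and thus determined the reliability function \emph{above} the
critical rate. Vazquez-Vilar \cite{VV} treats cost constraints. Below
the critical rate, Barg and McGregor \cite{BM} and Burnashev
\cite{Bur1,Bur2} found intervals on which random coding is optimal for
the binary symmetric and Gaussian channels. Their proofs use distance
distributions in Hamming space and on the sphere. We know of no earlier
result of this kind for non-commuting mixed states.

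Our converse is built on the dual expression for Gallager's function,
which Lapidoth and Miliou \cite{LM} used to bound the cost-constrained
cut-off rate from above. We use its minimizer to filter the matrix of
overlaps between the codewords. If the minimizer does not commute with
the signals, then the filter can suppress the overlap of each codeword
with itself while keeping many large eigenvalues. These must then come
from overlaps between distinct codewords. Positive semidefinite
matrices with small diagonal are also the basis of the linear
programming bound \cite{MRRW}, and non-commuting states have recently
been used to bound minimum distances \cite{AG}. The main work here is
to show that the filtered overlaps force decoding errors, even for
codes whose union bound is far from tight.

The remainder of this section recalls the known bounds.
Section~\ref{sec:results} states the basic inequality,
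Proposition~\ref{prop:main}, and its consequences. The inequality is
derived in Section~\ref{sec:deriv}.

\subsection{Constant Composition}

The channel maps each letter $x$ of a finite alphabet $\X$ to a density
matrix $\W_x$ on $\mathbb{C}^d$, $d\ge2$. \emph{We assume throughout
that every $\W_x$ is positive definite.} A code of blocklength $n$ and
rate $R=\frac1n\log M$ consists of $M$ codewords
$(x_{m1},\dots,x_{mn})$ and of operators $\Lambda_m\ge0$ on
$\Hs=(\mathbb{C}^d)^{\otimes n}$ with $\sum_m\Lambda_m\le I$. Its
probability of error is
\[
\Pe=\frac1M\sum_{m=1}^M
\Tr\bigl[(\W_{x_{m1}}\otimes\cdots\otimes\W_{x_{mn}})(I-\Lambda_m)\bigr].
\]
Logarithms are natural. Let $E(R,\Q)$ be the supremum of
$\varlimsup-\frac1n\log\Pe$ over sequences of constant composition
codes whose rates tend to $R$ and whose compositions tend to $\Q$. By
expurgation, the maximal probability of error gives the same function.

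The dual expression for Gallager's function is
\begin{equation}\label{eq:dual}
E_0(\varrho,\Q)=\min_\sigma\Bigl\{-(1+\varrho)\sum_x\Q(x)
\log\Tr\bigl(\W_x^{\frac1{1+\varrho}}\sigma^{\frac\varrho{1+\varrho}}\bigr)\Bigr\},
\end{equation}
where $\sigma$ ranges over density matrices. The cut-off rate is
$R_0(\Q)=E_0(1,\Q)$. We use the following two known bounds: for $R>0$,
\begin{equation}\label{eq:known}
R_0(\Q)-R\le E(R,\Q)\le\Esp(R,\Q)\triangleq
\sup_{\varrho\ge0}\{E_0(\varrho,\Q)-\varrho R\}.
\end{equation}
The first is \cite[Th.~4.3]{CL} and is achieved along any sequence of
compositions tending to $\Q$. The second is \cite[Th.~1]{DW} combined
with the continuity of $\Esp$. Continuity in $(R,\Q)$ holds for $R>0$
because the choice $\sigma=I/d$ shows that $E_0$ is bounded.

For $\varrho=1$ the minimizer in \eqref{eq:dual} is unique, positive
definite, and continuous in $\Q$; see Appendix~\ref{app:dual}. We write
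it as $S^2$ with $S>0$ and define
\[
v_x\triangleq\frac{\W_x^{1/2}}{\Tr(\W_x^{1/2}S)}.
\]
The optimality conditions are
\begin{equation}\label{eq:fixed}
S=\sum_x\Q(x)v_x,\qquad \Tr(v_xS)=1,\qquad \Tr S^2=1.
\end{equation}
The critical rate of the composition $\Q$ is
\begin{equation}\label{eq:Rc}
\Rc(\Q)\triangleq\frac{\partial E_0(\varrho,\Q)}{\partial\varrho}
\Big|_{\varrho=1}=\alpha-\beta,
\end{equation}
where $\alpha=\sum_x\Q(x)\Tr(Sv_x\log v_x)$ and $\beta=\Tr(S^2\log S)$.
For $R<\Rc(\Q)$ the two sides of \eqref{eq:known} differ.

\subsection{Constrained Inputs}

Suppose now that the composition is free, but that every codeword must
satisfy $\sum_ig(x_{mi})\le n\Upsilon$, where $g$ is a cost function
and $\Upsilon\ge\min_xg(x)$. The unconstrained case is $g=0$. Denote
the reliability function by $E(R,\Upsilon)$. Let
$E_0(\varrho,\Upsilon)$ be the maximum of $E_0(\varrho,\Q)$ over all
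$\Q$ with $\sum_x\Q(x)g(x)\le\Upsilon$, and let
$R_0(\Upsilon)=E_0(1,\Upsilon)$.

We say that $\Rcr>0$ is a \emph{regular critical rate} if
\begin{equation}\label{eq:regular}
\varrho=1\text{ is the only maximizer of }
E_0(\varrho,\Upsilon)-\varrho\Rcr\text{ over }\varrho\ge0.
\end{equation}
This means that the sphere packing curve has a tangent of slope $-1$ at
$\Rcr$, rather than a corner.

\section{Non-Commuting Outputs}\label{sec:results}

Let $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_1$ denote the operator,
Hilbert--Schmidt, and trace norms. Define
\begin{equation}\label{eq:Delta}
\Delta(\Q)\triangleq\frac12\sum_x\Q(x)\bigl\|[v_x^{1/2},S]\bigr\|_2^2
=\Tr S^3-\sum_x\Q(x)\Tr\bigl(v_x^{1/2}Sv_x^{1/2}S\bigr).
\end{equation}
This is an average of Wigner--Yanase skew informations \cite{WY}. It
vanishes if, and only if, $S$ commutes with every $\W_x$ for which
$\Q(x)>0$.

\begin{proposition}\label{prop:main}
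Let $\mathcal K$ be a compact set of input distributions on which
$\Delta>0$. There exist $\eta>0$ and a sequence $\eps_n\to0$ with the
following property. For all large $n$, every code of blocklength $n$,
composition $\Q\in\mathcal K$, and rate $R$ with $|R-\Rc(\Q)|\le\eta$
satisfies
\begin{equation}\label{eq:main}
\Pe\ge\exp\Bigl\{-n\bigl(R_0(\Q)-\min\{R,\Rc(\Q)\}+\eps_n\bigr)\Bigr\}.
\end{equation}
\end{proposition}

Apply this to a compact neighborhood of $\Q$. Since $R_0(\cdot)$,
$\Rc(\cdot)$, and $\Delta(\cdot)$ are continuous, the proposition and
the lower bound in \eqref{eq:known} give our main result.

\begin{theorem}\label{th:cc}
If $\Delta(\Q)>0$, then there is an $\eta>0$ such that
\[
E(R,\Q)=R_0(\Q)-R,\qquad \Rc(\Q)-\eta\le R\le\Rc(\Q).
\]
\end{theorem}

The maximization over compositions is carried out in
Appendix~\ref{app:global}.

\begin{theorem}\label{th:global}
Let $\Rcr$ be a regular critical rate, and assume that $\Delta(\Q)>0$
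for every $\Q$ that achieves $R_0(\Upsilon)$. Then there is an $\eta>0$
such that
\[
E(R,\Upsilon)=R_0(\Upsilon)-R,\qquad \Rcr-\eta\le R\le\Rcr.
\]
\end{theorem}

The condition $\Delta(\Q)>0$ is mild. If $\Q$ has exactly two letters
in its support, then by \eqref{eq:fixed} it says only that the two
states do not commute. In general, suppose that two states in the
support have no common proper invariant subspace, as is true for almost
every channel. Then $\Delta(\Q)=0$ forces $S$ to be a multiple of $I$,
and hence $\sum_x\Q(x)\W_x^{1/2}/\Tr\W_x^{1/2}=I/d$. Thus, for every
$\Q$ that is not a point mass, Theorem~\ref{th:cc} applies outside a
set of channels of measure zero.

For an instance of Theorem~\ref{th:global}, take an unconstrained
channel whose states are permuted transitively by a group of unitaries.
As $E_0(\varrho,\Q)$ is concave in $\Q$, the uniform distribution is
optimal for every $\varrho$. Jensen's and H\"older's inequalities then
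give
\[
E_0(\varrho)=-\log\Tr\Bigl(\frac1{|\X|}\sum_x\W_x^{\frac1{1+\varrho}}\Bigr)^{1+\varrho}.
\]
This function is analytic, concave, and bounded. Unless all the states
coincide it is therefore strictly concave, and \eqref{eq:regular}
holds. Every optimal $\Q$ has $S\propto\sum_x\W_x^{1/2}$. The theorem
thus applies whenever the states do not commute with this sum. For the
qubit channel
\[
\W_0=\begin{pmatrix}0.9&0\\0&0.1\end{pmatrix},\qquad
\W_1=\begin{pmatrix}0.5&0.4\\0.4&0.5\end{pmatrix}
\]
considered in \cite{VV}, it yields $E(R)=\log(10/9)-R$ on an interval
that ends at $\Rcr\approx0.057$ nats.

The method has limits. It says nothing when $\Delta=0$, and in
particular it does not cover classical channels such as the fading
channels of \cite{LM}. We do not treat singular states. The length
$\eta$ that the proof provides is small, and we have not optimized it.

\section{Derivations}\label{sec:deriv}

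\subsection{The Overlap Matrix}

Fix a code as in Proposition~\ref{prop:main}, with $\eta\le1$ to be
chosen. The positive constants $C,c$ may change from line to line. They
and all $O(\cdot)$ and $o(\cdot)$ terms depend only on the channel and
on $\mathcal K$.

Put $\bv_m=v_{x_{m1}}\otimes\cdots\otimes v_{x_{mn}}$. Then $\bv_m^2$
is $e^{nR_0(\Q)}$ times the $m$-th output state, so that
\[
\mu\triangleq\sum_m\Tr\bigl[\bv_m^2(I-\Lambda_m)\bigr]=M\Pe\,e^{nR_0(\Q)}.
\]
Inequality \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:goal}
\mu\ge e^{-o(n)}M\min\{M,e^{n\Rc(\Q)}\}.
\end{equation}

An \emph{array} is an $M\times M$ matrix whose entries are operators on
$\Hs$. We view it as an operator on $\Hs^{\oplus M}$ and write
$\langle X,X'\rangle=\Tr(X^*X')$. The map $\off$ sets the diagonal
entries to zero. For an operator $A$ on $\Hs$ define the array
\[
X(A)\triangleq\off\bigl(\bv_m^{1/2}A\,\bv_{m'}^{1/2}\bigr)_{m,m'}.
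\]
All the $\bv_m$ have the same $n^{O(1)}$ distinct eigenvalues. Let
$J_m^\lambda$ be the spectral projection of $\bv_m$ for the eigenvalue
$\lambda$, and let $J^\lambda=\bigoplus_mJ_m^\lambda$. We call
$X^{\lambda\lambda'}=J^\lambda XJ^{\lambda'}$ the
\emph{$(\lambda,\lambda')$ block} of $X$.

The filter will be a function of
\[
L\triangleq\sum_{i=1}^n(S)_i,
\]
where $(\cdot)_i$ indicates action on the $i$-th tensor factor, or
\emph{site}. We also put $\ell=\Tr S^3$.

Choose an eigenbasis of each $v_x$, with eigenvalues $\lambda_{xj}$ and
matrix units $e^x_{jk}$, and write $S=\sum_{j,k}S^x_{jk}e^x_{jk}$. For
the $m$-th codeword define
\begin{gather}
N_{xjk}=\frac1n\sum_{i:\,x_{mi}=x}(e^x_{jk})_i,\qquad
\nu_{xjk}=\Q(x)\sqrt{\lambda_{xj}\lambda_{xk}}\,|S^x_{jk}|,\nonumber\\
\Theta_m\triangleq\sum_{x,j,k}\bigl(N_{xjk}^*N_{xjk}-\nu_{xjk}^2\bigr)^2.
\label{eq:Theta}
\end{gather}
The operator $\Theta_m$ is positive semidefinite and of norm $O(1)$. It
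commutes with $\bv_m$, because $N_{xjk}$ multiplies the eigenvalue of
$\bv_m$ by $\lambda_{xj}/\lambda_{xk}$ and $N_{xjk}^*$ undoes this.

Apart from a constant, $n\Theta_m$ is a sum of terms that act on at
most four sites, and the norms of the terms that involve any given site
sum to $O(1)$. The $k$-fold commutator of $n\Theta_m$ with a
single-site operator $e$ hence has norm at most $C^kk!\,\|e\|$. Summing
the commutator series, as in \cite[Sec.~6.2]{BR}, gives
\begin{equation}\label{eq:conj}
\bigl\|\exp(\eps n\Theta_m)\,e\,\exp(-\eps n\Theta_m)-e\bigr\|
\le C|\eps|\,\|e\|,\qquad|\eps|\le c.
\end{equation}

Finally, let $\delta=n^{-1/3}$ and $q=63/62$. Given an eigenvalue $a$
of the $\bv_m$, define the projections
\[
P_m=J_m^a\,\mathbf 1\{\Theta_m\le\delta\},\qquad P=\bigoplus_mP_m.
\]
We prove \eqref{eq:goal} by bounding $\langle H,X(f(L))\rangle$ from
above and from below, for a suitable array $H=PHP$ and function $f$.

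\subsection{Upper Bound}

\begin{proposition}\label{prop:upper}
There are constants $z_0,C_1>0$ such that for every eigenvalue $a$,
every array $H=PHP$, and every real $z$ with $|z|\le z_0$,
\begin{equation}\label{eq:upper}
\bigl|\langle H,X(e^{\mathrm izL})\rangle\bigr|\le
e^{C_1n|z|^q+o(n)}\Bigl(\sqrt\mu\,\|H\|_2+\frac\mu a\,\|H\|\Bigr).
\end{equation}
\end{proposition}

What matters for the application is that $q>1$.

\begin{proof}
We prove the bound at a point $z_1\in[0,z_0]$. Negative values are
treated in the same way. The argument is a weighted energy estimate in
the manner of Agmon \cite{Agmon}.

\medskip\noindent\emph{Step 1: What the decoder provides.}
On the $(\lambda,\lambda')$ block put $y=\log(\lambda/\lambda')$ and
\[
w(y)=\exp\Bigl(-\tfrac12\sqrt{y^2+n}\Bigr),\qquad
r(y)=-\frac{y}{\sqrt{y^2+n}},\qquad h=\sqrt{\lambda\lambda'}\,w(y).
\]
Then $(\log w)'=r/2$, $|r|<1$, $|r'|\le n^{-1/2}$, and
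$h\le\min\{\lambda,\lambda'\}$. A function of $y$ acts on an array by
multiplying each block.

By Naimark's theorem we may enlarge $\Hs$ so that the $\Lambda_m$ are
mutually orthogonal projections. Split the row operator
$Y^\lambda=(J_1^\lambda,\dots,J_M^\lambda)$ as
$Y_0^\lambda+Y_1^\lambda$, where $Y_0^\lambda=(\Lambda_mJ_m^\lambda)_m$.
Then
\[
\|Y_0^\lambda\|\le1,\qquad\|Y_1^\lambda\|_2^2\le\mu/\lambda^2,
\]
and
\[
\bigl(wX(A)\bigr)^{\lambda\lambda'}
=h\off\bigl(Y^{\lambda*}AY^{\lambda'}\bigr).
\]
Let $\|A\|\le1$ and expand $Y^{\lambda*}AY^{\lambda'}$ into four terms.
The term with two factors $Y_0$ has norm at most $1$, and so does the
diagonal that $\off$ removes. The term with two factors $Y_1$ has trace
norm at most $\mu/h^2$. Each mixed term has squared Hilbert--Schmidt
norm at most $\mu/h^2$. Splitting its singular values at $1$ writes it
as an operator of norm at most $1$ plus one of trace norm at most
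$\mu/h^2$. Hence
\begin{equation}\label{eq:split}
\bigl(wX(A)\bigr)^{\lambda\lambda'}=X'+X'',\qquad
\|X'\|\le4h,\quad\|X''\|_1\le3\mu/h.
\end{equation}
If $A=I$, then the term with two factors $Y_0$ is diagonal and is
removed by $\off$. In this case we also have
\begin{equation}\label{eq:initial}
\bigl(wX(I)\bigr)^{\lambda\lambda'}=X'+X'',\qquad
\|X'\|_2\le2\sqrt\mu,\quad\|X''\|_1\le2\mu/h.
\end{equation}

\medskip\noindent\emph{Step 2: A damped flow.}
Let $\xi=\sqrt{z_1+1/n}$ and $\Theta=\bigoplus_m\Theta_m$. For
$0\le z\le z_1$ define
\[
D=\exp(-zn\Theta/\xi),\qquad B(z)=D\,\bigl(wX(e^{\mathrm izL})\bigr)D.
\]
Each of $z$, $z/\xi$, and $n^{-1/2}$ is at most $\xi$. We take $z_0$
small enough for \eqref{eq:conj} to apply with $|\eps|\le\xi$.

Write $B=Z+T$, where $Z$ is obtained by clipping the singular values of
each block of $B$ at $4h$. Since $D$ is a contraction that commutes
with every $J^\lambda$, \eqref{eq:split} implies that for all $z$
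\begin{equation}\label{eq:ZT}
\|Z^{\lambda\lambda'}\|\le4h,\qquad\|T^{\lambda\lambda'}\|_1\le3\mu/h.
\end{equation}
Consider
\[
\Phi(z)=\sum_{\lambda,\lambda'}\ \min_{X'+X''=B^{\lambda\lambda'}}
\bigl\{\|X'\|_2^2+8h\|X''\|_1\bigr\}.
\]
Each summand is the Huber function of the singular values of a block.
It is continuously differentiable in the block, with gradient
$2Z^{\lambda\lambda'}$. Therefore, using \eqref{eq:initial},
\begin{equation}\label{eq:Phi}
\Phi'=2\Real\langle Z,B'\rangle,\qquad\|Z\|_2^2\le\Phi,\qquad
\Phi(0)\le n^{O(1)}\mu.
\end{equation}

The $(m,m')$ entry of an array lies in the tensor product of $n$ spaces
of $d\times d$ matrices. At site $i$, with letters
$(x,x')=(x_{mi},x_{m'i})$, index the rows by the eigenbasis of $v_x$
and the columns by that of $v_{x'}$. In this product basis
$y=\sum_iy_i$, where $y_i=\log(\lambda_{xj}/\lambda_{x'k})$ at position
$(j,k)$. Put $y_{-i}=y-y_i$. Call a map on arrays \emph{local at $i$}
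if it acts on the $i$-th factor by a linear map of norm $O(1)$ that
depends only on $x$, $x'$, and $y_{-i}$.

A local map $\mathcal F$ is a sum of $O(1)$ maps
$X\mapsto\varphi(y)\,eXe'$. Here $\varphi$ is bounded, and $e,e'$ have
the form $\bigoplus_m\mathbf 1\{x_{mi}=x\}(e^x_{jk})_i$. The conjugated
map
\[
\mathcal F^DX\triangleq D\,\mathcal F(D^{-1}XD^{-1})\,D
\]
is obtained by replacing $e$ with $DeD^{-1}$ and $e'$ with $D^{-1}e'D$.
By \eqref{eq:conj},
\begin{equation}\label{eq:FD}
\|(\mathcal F^D-\mathcal F)X\|_2\le C\xi\|X\|_2.
\end{equation}
Moreover, $\mathcal F^D$ sends each block into $O(1)$ blocks whose
$\lambda$, $\lambda'$, and $h$ differ from the original ones by bounded
factors. In doing so it increases operator and trace norms by at most a
bounded factor. It follows from \eqref{eq:ZT} that
\begin{equation}\label{eq:pair}
|\langle\mathcal F_1^DZ,\mathcal F_2^DT\rangle|\le n^{O(1)}\mu
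\end{equation}
for any two local maps $\mathcal F_1,\mathcal F_2$. The same bound
holds for $|\langle Z,\Theta T+T\Theta\rangle|$.

Let $\mathcal S_i$ be left multiplication by $v_x^{1/2}Sv_x^{-1/2}$ at
site $i$. The map $w\mathcal S_iw^{-1}$ is local, and
\begin{equation}\label{eq:flow}
B'=\mathcal AB,\qquad
\mathcal AX=\mathrm i\sum_i(w\mathcal S_iw^{-1})^DX
-\frac n\xi(\Theta X+X\Theta).
\end{equation}
Since $1/\xi\le\sqrt n$, we obtain
\begin{equation}\label{eq:Phi2}
\Phi'\le2\Real\langle Z,\mathcal AZ\rangle+n^{O(1)}\mu.
\end{equation}
Our aim is the differential inequality
\begin{equation}\label{eq:ode}
\Phi'\le Cn\xi^{1/31}\Phi+n^{O(1)}\mu.
\end{equation}
Fix a large constant $C_0$. Where $\|Z\|_2^2\le n^{C_0}\mu$, inequality
\eqref{eq:ode} follows at once from \eqref{eq:Phi2}. We thus assume
$\|Z\|_2^2>n^{C_0}\mu$ and write
\[
\Ex[\mathcal F]=\frac{\langle Z,\mathcal FZ\rangle}{\|Z\|_2^2},\qquad
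\theta=\frac{\langle Z,\Theta Z+Z\Theta\rangle}{\|Z\|_2^2},\qquad
\zeta=\bigl(\xi+\theta^{1/4}\bigr)^{1/2}.
\]
Functions of $(m,m',y)$ act by multiplication, so $\Ex$ applies to them
too. Note that $\theta$ and $\zeta$ are $O(1)$. By \eqref{eq:Theta} and
Jensen's inequality,
\begin{equation}\label{eq:diag}
\Ex\bigl[|N_{xjj}-\nu_{xjj}|\bigr]\le\theta^{1/4},
\end{equation}
whether $N_{xjj}$ acts from the left (for the codeword $m$) or from the
right (for $m'$).

\medskip\noindent\emph{Step 3: Clipping preserves the product
structure at each site.}
Let $\mathcal P_i$ project the $i$-th factor orthogonally onto the line
spanned by the matrix with entries
\[
w(y_{-i}+y_i)\,\bigl(v_x^{1/2}e^{\mathrm izS}v_{x'}^{1/2}\bigr)_{jk}.
\]
This map is local. It fixes $wX(e^{\mathrm izL})$, because every
nonzero entry of $X(e^{\mathrm izL})$ is a tensor product. Hence
$(1-\mathcal P_i)^DZ=-(1-\mathcal P_i)^DT$, and \eqref{eq:pair} gives
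\[
\|(1-\mathcal P_i)^DZ\|_2^2\le n^{O(1)}\mu.
\]
If $C_0$ is large enough, then \eqref{eq:FD} yields
$\|(1-\mathcal P_i)Z\|_2\le C\xi\|Z\|_2$.

Let $\mathcal P_i'$ be the projection at site $i$ onto the line spanned
by
\[
\Gamma_r=v_x^{(1+r)/2}v_{x'}^{(1-r)/2},\qquad r=r(y_{-i}).
\]
Since $w(y_{-i}+y_i)=w(y_{-i})e^{ry_i/2}(1+O(n^{-1/2}))$ and $z\le\xi$,
the two projections differ by $O(\xi)$. Thus
\begin{equation}\label{eq:product}
\|(1-\mathcal P_i')Z\|_2\le C\xi\|Z\|_2.
\end{equation}
Consequently, inside $\Ex$ we may replace a map $\mathcal F$ that is
local at $i$ by the scalar
$\langle\Gamma_r,\mathcal F\Gamma_r\rangle/\|\Gamma_r\|_2^2$, at the
price of an error $O(\xi)$.

\medskip\noindent\emph{Step 4: The tilt $r$ is small.}
At site $i$ consider left multiplication by
$\Tr(v_x^{1+r})\,v_x^{-1-r}$ and right multiplication by
$\Tr(v_{x'}^{1-r})\,v_{x'}^{-1+r}$. Both correspond to the same scalar,
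\[
\Tr(v_x^{1+r})\Tr(v_{x'}^{1-r})/\|\Gamma_r\|_2^2.
\]
So $r$ times their difference has expectation $O(\xi)$. This remains
true when $r(y_{-i})$ is replaced by $r(y)$, which from now on we
denote by $r$.

The average over $i$ of the left multipliers is
$\sum_{x,j}N_{xjj}\Tr(v_x^{1+r})\lambda_{xj}^{-1-r}$. Replacing
$N_{xjj}$ by $\nu_{xjj}$ turns it into
\[
\gamma(r)\triangleq\sum_x\Q(x)\Tr(v_x^{1+r})\Tr(Sv_x^{-r}).
\]
The right multipliers similarly give $\gamma(-r)$. By \eqref{eq:diag},
\[
\Ex\bigl[r\,(\gamma(r)-\gamma(-r))\bigr]=O(\xi+\theta^{1/4})=O(\zeta^2).
\]
In Appendix~\ref{app:gamma} we show that
\begin{equation}\label{eq:gamma}
r\,\bigl(\gamma(r)-\gamma(-r)\bigr)\ge cr^2,\qquad|r|<1.
\end{equation}
Hence $\Ex[r^2]=O(\zeta^2)$.

This has two consequences. First, by \eqref{eq:FD} and since
$w(y+O(1))/w(y)=1+O(|r|+n^{-1/2})$,
\begin{equation}\label{eq:untilt}
\Ex\bigl[(w\mathcal S_iw^{-1})^D\bigr]=\Ex[\mathcal S_i]+O(\zeta).
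\end{equation}
Second, \eqref{eq:product} holds for the projection onto
$\Gamma_0=v_x^{1/2}v_{x'}^{1/2}$, with $\zeta$ in place of $\xi$. These
projections commute at different sites. The expectation of a bounded
left or right multiplier on one or two sites, depending only on the
letters there, can thus be evaluated in the matrices $\Gamma_0$ with an
error $O(\zeta)$.

\medskip\noindent\emph{Step 5: The growth rate.}
Let $t_x=\Tr v_x$. Denote the joint type of the codewords $m,m'$ by
$\Q(x)\mathsf V(x'|x)$, and for $\Q(x)>0$ put
\[
\hat S_x=\sum_{x'}\mathsf V(x'|x)\frac{v_{x'}}{\Tr(v_xv_{x'})}.
\]
This is a bounded function of $(m,m')$. We show that on average it is
close to $S$.

Evaluating left multiplication by $N_{xjk}^*N_{xjk}$ as in Step~4 gives
\[
\Ex[N_{xjk}^*N_{xjk}]
=\Q(x)^2\lambda_{xj}\lambda_{xk}\,\Ex\bigl[|(\hat S_x)_{jk}|^2\bigr]+O(\zeta),
\]
with matrix entries in the eigenbasis of $v_x$. By \eqref{eq:Theta} the
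left-hand side is $\nu_{xjk}^2+O(\sqrt\theta)$. Divide by
$\lambda_{xj}\lambda_{xk}$, sum over $j,k$, and use $\Tr S^2=1$. This
gives $\Q(x)^2\,\Ex[\|\hat S_x\|_2^2-1]=O(\zeta)$, and therefore
\begin{equation}\label{eq:norm}
\Q(x)\,\Ex\bigl[\|\hat S_x\|_2^2-1\bigr]
=O\bigl(\min\{\Q(x),\zeta/\Q(x)\}\bigr)=O(\sqrt\zeta).
\end{equation}

Next consider right multiplication by $v_{x'}^{-1}$, averaged over the
sites. By \eqref{eq:diag} its expectation is $\Tr S+O(\theta^{1/4})$,
and $\Tr S=\sum_x\Q(x)t_x$. On the other hand, its value in $\Gamma_0$
is $t_x/\Tr(v_xv_{x'})$. Since $\Tr(Sv_{x'})=1$, these values average
to $\sum_x\Q(x)t_x\Tr(S\hat S_x)$. Thus
\begin{equation}\label{eq:inner}
\sum_x\Q(x)t_x\,\Ex\bigl[\Tr(S\hat S_x)-1\bigr]=O(\zeta).
\end{equation}
Expanding the square and using \eqref{eq:norm} and \eqref{eq:inner}, we
find
\[
\sum_x\Q(x)t_x\,\Ex\bigl[\|\hat S_x-S\|_2^2\bigr]=O(\sqrt\zeta).
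\]

The value of $\mathcal S_i$ in $\Gamma_0$ is
$\Tr(v_xSv_{x'})/\Tr(v_xv_{x'})$. By the Cauchy--Schwarz inequality,
\[
\frac1n\sum_i\Ex[\mathcal S_i]
=\sum_x\Q(x)\,\Ex\bigl[\Tr(v_xS\hat S_x)\bigr]+O(\zeta)
=\ell+O(\zeta^{1/4}).
\]
The number $\ell$ is real, so it does not contribute to
$\Real\Ex[\mathcal A]$. From \eqref{eq:flow} and \eqref{eq:untilt},
\[
\Real\Ex[\mathcal A]\le n\Bigl(C\xi^{1/8}+C\theta^{1/32}-\frac\theta\xi\Bigr)
\le Cn\xi^{1/31},
\]
where the last step maximizes over $\theta\ge0$. Together with
\eqref{eq:Phi} and \eqref{eq:Phi2} this proves \eqref{eq:ode}.

\medskip\noindent\emph{Step 6: Integration.}
We have $nz_1\xi^{1/31}\le nz_1^q+o(n)$. Gr\"onwall's inequality
therefore gives
\[
\|Z\|_2^2\le\Phi(z_1)\le e^{Cnz_1^q+o(n)}\mu
\]
at $z=z_1$. The array $\tilde H=D^{-1}HD^{-1}$ lies in the $(a,a)$
block. Since $\|D^{-1}P\|\le e^{n\delta}$, its norms exceed those of
$H$ by at most a factor $e^{o(n)}$. On this block $w=e^{-\sqrt n/2}$
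and $h=ae^{-\sqrt n/2}$. Finally,
\[
\langle H,X(e^{\mathrm iz_1L})\rangle
=e^{\sqrt n/2}\langle\tilde H,Z^{aa}+T^{aa}\rangle,
\]
and \eqref{eq:upper} follows from the bound on $\|Z\|_2$ and from
\eqref{eq:ZT}.
\end{proof}

\subsection{Lower Bound}

\subsubsection{The Choice of $H$}

Let $\Pi_1$ be a projection that commutes with $S^{\otimes n}$, and let
$\Pi_2$ be one that commutes with $\bv_m$. The numbers
$\Tr(S^{\otimes n}\Pi_1\,\bv_m\Pi_2)$ are non-negative, and by
\eqref{eq:fixed} they equal $1$ for $\Pi_1=\Pi_2=I$. As in the work of
Nussbaum and Szko\l a \cite{NS}, they define a joint law for the pair
$(\log S^{\otimes n},L)$ and the pair $(\log\bv_m,\Theta_m)$.

Under this law $\log S^{\otimes n}$, $L$, and $\log\bv_m$ are each a
sum of $n$ independent bounded variables. Their means are $n\beta$,
$n\ell$, and $n\alpha$. The law of $\Theta_m$ is its law in the product
state $\bigotimes_iv_{x_{mi}}^{1/2}Sv_{x_{mi}}^{1/2}$. In this state
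the mean of $N_{xjk}$ has modulus $\nu_{xjk}$. Since expectations at
distinct sites factorize, the mean of $\Theta_m$ is $O(1/n)$.

Let $\Pi$ be the projection on which
$|\log S^{\otimes n}-n\beta|\le n\delta$ and $|L-n\ell|\le n\delta$. By
Chebyshev's and Markov's inequalities and the pigeonhole principle,
there is an eigenvalue $a=e^{n\alpha+o(n)}$ with
$\Tr(S^{\otimes n}\Pi\,\bv_mP_m)\ge n^{-O(1)}$. The same $a$ serves
every $m$, because the codewords are permutations of each other. Hence
\begin{equation}\label{eq:typical}
\Tr(\Pi P_m)\ge e^{-n(\alpha+\beta)-o(n)},\qquad
\Tr\Pi\le e^{-2n\beta+o(n)},
\end{equation}
where the second bound follows from $\Tr S^2=1$.

Let $Y=(P_1,\dots,P_M)$ and $G=YY^*=\sum_mP_m$. By \eqref{eq:typical}
and \eqref{eq:Rc}, the mean eigenvalue of $\Pi G\Pi$ on the range of
$\Pi$ is at least $Me^{-n\Rc(\Q)-o(n)}$. The eigenvalues below half the
mean carry at most half of the trace, and the others lie in $O(n)$
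dyadic intervals. So there is a spectral projection $\Pi'\le\Pi$ of
$\Pi G\Pi$, belonging to an interval $[\kappa,2\kappa)$, such that
\begin{equation}\label{eq:kappa}
\kappa\ge Me^{-n\Rc(\Q)-o(n)},\qquad
\tau\triangleq\Tr(\Pi'G)\ge Me^{-n(\alpha+\beta)-o(n)}.
\end{equation}
We choose $H=Y^*\Pi'Y$. Then $H=PHP\ge0$, and
\begin{equation}\label{eq:H}
\Tr H=\tau,\qquad\|H\|\le2\kappa,\qquad
\kappa\tau\le\|H\|_2^2\le2\kappa\tau.
\end{equation}

\subsubsection{The Choice of the Filter}

On the range of $\Pi$ the observable $L$ is close to $n\ell$. We now
show that on the range of $P_m$ it is smaller by an amount proportional
to $n\Delta$, where $\Delta=\Delta(\Q)$.

We have $L/n=\sum_{x,j,k}S^x_{jk}N_{xjk}$. For every unit vector $u$,
\[
|\langle u,N_{xjk}u\rangle|\le\|N_{xjk}u\|
\le\nu_{xjk}+\langle u,\Theta_mu\rangle^{1/4}.
\]
By \eqref{eq:Delta}, $\sum_{x,j,k}|S^x_{jk}|\nu_{xjk}=\ell-\Delta$.
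Consequently, for some constant $K$,
\[
L-Kn\Theta_m\le n(\ell-7\Delta/8).
\]
Let $U(t)=\exp(tL)\exp(-tKn\Theta_m)$. By \eqref{eq:conj}, for small
$t\ge0$ we have $U'=U\cdot(L-Kn\Theta_m+O(nt))$, the error being in
operator norm. Differentiating $UU^*$ shows that
$\|U(t)\|\le\exp\{tn(\ell-7\Delta/8+Ct)\}$. Since
$\Theta_m\le\delta$ on the range of $P_m$, a small fixed $t$ gives
\begin{equation}\label{eq:tail}
\bigl\|\mathbf 1\{L\ge n(\ell-3\Delta/4)\}\,P_m\bigr\|
\le e^{-tn(\Delta/8-Ct-K\delta)}\le e^{-cn}.
\end{equation}

In Appendix~\ref{app:filter} we construct, for any given constant $C_2$
and all large $n$, a function $f:\mathbb R\to[0,1]$ of the form
$f(s)=\int\hat f(z)e^{\mathrm izs}\,dz$ such that
\begin{equation}\label{eq:filter}
\begin{aligned}
|\hat f(z)|&\le Cn\,e^{-C_2n|z|^q}, && z\in\mathbb R,\\
f(s)&\ge1/2, && |s-n\ell|\le n\Delta/4,\\
f(s)&\le2e^{-c'n}, && s\le n(\ell-3\Delta/4).
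\end{aligned}
\end{equation}
Here $c'>0$ depends on $C_2$. Since $\eta\le1$, we have $M\le e^{Cn}$
and $\kappa\ge e^{-2n}$. We can therefore fix $C_2\ge2C_1$ so large
that
\begin{equation}\label{eq:far}
(M+1)\int_{|z|>z_0}|\hat f(z)|\,dz\le\kappa/8.
\end{equation}
By \eqref{eq:tail} and \eqref{eq:filter} there is a constant $c_1>0$
such that
\[
\|P_mf(L)P_m\|\le e^{-c_1n}.
\]
We now set $\eta=\min\{1,c_1/2\}$. Then \eqref{eq:kappa} gives
$e^{-c_1n}\le\kappa/4$ for large $n$.

\subsubsection{Comparing the Bounds}

Since $f(L)\ge\Pi/2\ge\Pi'/2$,
\[
\langle H,Y^*f(L)Y\rangle=\Tr\bigl(\Pi'Gf(L)G\bigr)
\ge\tfrac12\Tr(\Pi'G\Pi'G)\ge\kappa\tau/2.
\]
The diagonal entries of $Y^*f(L)Y$ contribute at most
$e^{-c_1n}\tau\le\kappa\tau/4$. As $PX(A)P=a\off(Y^*AY)$, it follows
that
\[
\frac{a\kappa\tau}4\le\langle H,X(f(L))\rangle
=\int\hat f(z)\,\langle H,X(e^{\mathrm izL})\rangle\,dz.
\]
For every $z$ we have
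$|\langle H,X(e^{\mathrm izL})\rangle|\le a\tau(M+1)$. By
\eqref{eq:far}, the region $|z|>z_0$ thus contributes at most
$a\kappa\tau/8$. In the remaining region we use
Proposition~\ref{prop:upper}, \eqref{eq:H}, and \eqref{eq:filter}. The
result is
\[
a\kappa\tau\le e^{o(n)}\Bigl(\sqrt{\mu\kappa\tau}+\frac{\mu\kappa}a\Bigr),
\]
and hence $\mu\ge e^{-o(n)}\min\{a^2\kappa\tau,a^2\tau\}$. By
\eqref{eq:kappa} and \eqref{eq:Rc},
\[
a^2\tau\ge Me^{n\Rc(\Q)-o(n)},\qquad a^2\kappa\tau\ge M^2e^{-o(n)}.
\]
This proves \eqref{eq:goal}, and with it
Proposition~\ref{prop:main}.\hfill$\square$

\appendix

\section{The Dual Minimizer}\label{app:dual}

The facts in this appendix are standard; compare
\cite[Prop.~1]{VV}. Maximize the concave function
$\sum_x\Q(x)\log\Tr(\W_x^{1/2}S)$ over Hermitian $S$ with
$\Tr S^2\le1$. The function increases when $S$ is scaled up, and the
ball is strictly convex. So the maximizer is unique and has
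$\Tr S^2=1$. Lagrange's condition makes it proportional to
$\sum_x\Q(x)v_x$. Pairing with $S$ shows that the constant is $1$,
which gives \eqref{eq:fixed} and $S>0$. Thus $S^2$ is the unique
minimizer in \eqref{eq:dual} for $\varrho=1$. Continuity in $\Q$
follows from uniqueness and compactness.

For fixed $\sigma$ the objective in \eqref{eq:dual} is
$-(1+\varrho)\psi(1/(1+\varrho))$, where
$\psi(s)=\sum_x\Q(x)\log\Tr(\W_x^s\sigma^{1-s})$ is convex. The
objective is therefore concave in $\varrho$, and so is
$E_0(\varrho,\Q)$. As $\varrho\to1$ the minimizers tend to $S^2$, near
which the objective is smooth. The derivative of $E_0$ at $\varrho=1$
can hence be computed with $\sigma=S^2$ held fixed. It equals
$-\psi(\frac12)+\frac12\psi'(\frac12)$. Since
$\psi(\frac12)=-R_0(\Q)/2$ and
$\psi'(\frac12)=2\alpha-2\beta-R_0(\Q)$, this gives \eqref{eq:Rc}.

\section{Proof of Theorem~\ref{th:global}}\label{app:global}

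Write $R_0=R_0(\Upsilon)$. Achievability follows from
\eqref{eq:known}, because every admissible distribution is a limit of
admissible types.

Let $\mathcal Q^*$ be the compact set of distributions that achieve
$R_0$. By \eqref{eq:regular}, every admissible $\Q$ satisfies
\begin{equation}\label{eq:support}
E_0(\varrho,\Q)-\varrho\Rcr\le R_0-\Rcr,
\end{equation}
with equality exactly when $\varrho=1$ and $\Q\in\mathcal Q^*$. In
particular, $\Rc(\Q)=\Rcr$ on $\mathcal Q^*$. Choose a compact
neighborhood $\mathcal K$ of $\mathcal Q^*$ on which $\Delta>0$, and
let $\eta_0$ be given by Proposition~\ref{prop:main}. Let
$\mathcal U\subset\mathcal K$ be an open neighborhood of $\mathcal Q^*$
on which $\Rc(\Q)\le\Rcr+\eta_0/4$.

For admissible $\Q\notin\mathcal U$ we have $\Esp(\Rcr,\Q)<R_0-\Rcr$.
By compactness and continuity there is an $\eta\in(0,\eta_0/4]$ with
$\eta<\Rcr$ such that $\Esp(R,\Q)\le R_0-R$ for all these $\Q$ and all
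$R\in[\Rcr-\eta,\Rcr]$.

Fix such an $R$ and a sequence of codes. At a polynomial cost in size
and in error probability we may pass to constant composition subcodes.
Along a subsequence that attains the upper limit of the exponents,
their compositions converge to an admissible $\Q$. We show that this
upper limit is at most $R_0-R$.

If $\Q\notin\mathcal U$, this follows from \eqref{eq:known}. If
$\Q\in\mathcal U$ and $R<\Rc(\Q)$, it follows from
Proposition~\ref{prop:main}. There remains the case $R\ge\Rc(\Q)$. For
$\varrho\ge1$, concavity then gives
\[
E_0(\varrho,\Q)-\varrho R\le R_0(\Q)-R+(\varrho-1)(\Rc(\Q)-R)\le R_0-R.
\]
For $\varrho\le1$, the bound $E_0(\varrho,\Q)-\varrho R\le R_0-R$
follows from \eqref{eq:support} and $R\le\Rcr$. So
$\Esp(R,\Q)\le R_0-R$, and \eqref{eq:known} applies again.
\hfill$\square$

\section{Derivation of \eqref{eq:gamma}}\label{app:gamma}

By symmetry it suffices to consider $0<r<1$. For $p>0$ let
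$\|v\|_p=(\Tr v^p)^{1/p}$ and $b_p=\sum_x\Q(x)\|v_x\|_p$. By
\eqref{eq:fixed}, $S/b_p$ is the convex combination of the matrices
$v_x/\|v_x\|_p$ with weights $\Q(x)\|v_x\|_p/b_p$.

Take $p=1+r$. The function $t\mapsto t^{-r}$ is operator convex, so
\[
\sum_x\Q(x)\Tr(v_x^{1+r})\,v_x^{-r}\ge b_{1+r}^{1+r}\,S^{-r}.
\]
Now take $p=1-r$. The function $t\mapsto t^r$ is operator concave, and
$\|\cdot\|_{1-r}$ is concave on positive matrices, so
\[
\sum_x\Q(x)\Tr(v_x^{1-r})\,v_x^{r}\le b_{1-r}^{1-r}\,S^r
\le\Tr(S^{1-r})\,S^r.
\]
Multiplying both inequalities by $S$ and taking traces gives
\[
\gamma(r)-\gamma(-r)\ge\Tr(S^{1-r})
\bigl(b_{1+r}^{1+r}-\|S\|_{1+r}^{1+r}\bigr).
\]
Since $\Delta(\Q)>0$, the $v_x$ in the support of $\Q$ are not all
proportional. The last factor is therefore positive for $0<r\le1$, by
strict convexity of the Schatten norm. It vanishes at $r=0$, where its
derivative is
\[
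\Tr(S)\,\mathsf H(S/\Tr S)-\sum_x\Q(x)t_x\mathsf H(v_x/t_x).
\]
This is positive by strict concavity of the von Neumann entropy
$\mathsf H$. The factor divided by $r$ thus extends to a positive
continuous function on $\mathcal K\times[0,1]$, and \eqref{eq:gamma}
follows.

\section{Derivation of \eqref{eq:filter}}\label{app:filter}

We use a product of sinc functions, following Ingham \cite{Ingham}. Let
$\omega_k=2^{-k}\omega_0$ for $k\ge0$, where the constant $\omega_0>0$
will be chosen below. For each $k$ take
$\lfloor C_2n\omega_k^q\rfloor$ random variables that are uniform on
$[-2e/\omega_k,2e/\omega_k]$. Let all of these be independent, and let
$V_1$ be their sum. Because $q>1$, we can choose $\omega_0$ so small
that
\[
|V_1|\le2eC_2n\sum_k\omega_k^{q-1}\le n\Delta/8.
\]
If $\omega_k/2\le|z|\le\omega_k$, then each variable of the $k$-th
group has a characteristic function of modulus at most $1/e$ at $z$.
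The characteristic function of $V_1$ is hence at most
$e^{1-C_2n|z|^q}$ in modulus for $|z|\le\omega_0$.

Let $V_2$ be an independent centered Gaussian of variance
$2C_2\omega_0^{q-2}n$. Its characteristic function is at most
$e^{-C_2n|z|^q}$ for $|z|\ge\omega_0$, and
$\Pr(|V_2|>n\Delta/8)\le2e^{-c'n}$. Define
\[
f(s)=\Pr\bigl(|s-n\ell-V_1-V_2|\le n\Delta/2\bigr).
\]
The modulus of $\hat f$ is at most $n\Delta/(2\pi)$ times that of the
characteristic function of $V_1+V_2$. This is the first line of
\eqref{eq:filter}. The other two lines follow from
$\Pr(|V_1+V_2|\ge n\Delta/4)\le2e^{-c'n}$.

\end{document}
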